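\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\HC}{\mathcal{H}^t_\infty}
\newcommand{\id}{\mathrm{id}}

\title{The visibility problem for prevalent smooth images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The visibility conjecture, recently disproved by Orponen, asserted that the part of a compact set $K\subset\R^d$ seen from a typical direction has Hausdorff dimension $\min\{\hd K,d-1\}$. We show that the conjecture is nevertheless true generically. For every compact $K$ it holds for the image of $K$ under a prevalent $C^1$ diffeomorphism, and with no exceptional directions or viewpoints. For smoother maps the answer changes: all visible parts of a prevalent $C^r$ image have dimension at most $d-1/\min\{r,2\}$, and this is best possible for every $d\geq 2$ and every $r\in[1,\infty]$. To prove sharpness we construct counterexamples to the conjecture which survive all small $C^r$ perturbations, for each $r>1$.
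\end{abstract}

\section{Introduction and main results}

We begin by recalling the visibility problem, which asks how much of a fractal an observer can see. We then set up the notion of prevalence in which our answer is expressed.

\subsection{The visibility problem}

Let $d\geq2$. By a \emph{view} we mean either a direction $e\in S^{d-1}$ or a viewpoint $z\in\R^d$.

\begin{defn}
Let $F\subset\R^d$ be compact. A point $y\in F$ is visible from the direction $e$ if the ray $\{y+se:s>0\}$ misses $F$. It is visible from $z\neq y$ if the open segment from $y$ to $z$ misses $F$. The visible part $\Vis_\omega F$ is the set of points visible from the view $\omega$.
\end{defn}

The \emph{visibility conjecture}, see \cite{mattilaproblems,ffvisible}, stated that
\begin{equation}\label{conj}
\hd\Vis_e F=\min\{\hd F,d-1\}
\end{equation}
for almost all $e$. The lower bound follows from the projection theorem. The upper bound was verified for planar graphs and quasicircles \cite{jjmo}, for planar fractal percolation \cite{percolation} and for certain self-similar sets \cite{ffvisible}. The first bounds smaller than $d$ for general compact sets were found by Orponen \cite{orponen} and improved by D\k{a}browski \cite{dabrowski}. In 2026 Orponen and Rutar \cite{or} proved the almost everywhere bound $3/2$ in the plane, and He, Jian and Liang \cite{hjl} deduced the bound $d-1/2$ in $\R^d$. Orponen \cite{large} disproved the conjecture by constructing a planar set whose visible parts have dimension $3/2$.

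Thus (\ref{conj}) is in the same position as the `horizon property', which says that the horizon of a surface has dimension one less than the surface. That property also fails in general, but Falconer and Fraser \cite{horizon} proved that it holds for prevalent continuous surfaces and prevalent H\"older surfaces; see also \cite{hyde}. They found, moreover, that the generic behaviour depends on the function space. Here we ask the corresponding question about the whole of the visible part. Given an arbitrary compact set, does (\ref{conj}) hold after a generic change of coordinates, and how does the answer depend on the smoothness of that change?

\subsection{Prevalence}

Prevalence is a substitute for `Lebesgue almost all' in infinite dimensional spaces, see \cite{hsy}.

\begin{defn}
Let $X$ be a completely metrizable topological vector space. A subset of $X$ is \emph{prevalent} if it contains a Borel set $G$ with the following property: some Borel probability measure on $X$ gives positive mass to a compact set and full mass to every translate of $G$.
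\end{defn}

A prevalent set is dense, and a countable intersection of prevalent sets is prevalent.

For $r\in[1,\infty]$ let $C^r$ be the space of maps $\varphi:\R^d\to\R^d$ which are bounded and have bounded continuous derivatives of all orders at most $r$. If $r$ is finite and not an integer, we also require the derivatives of order $\lfloor r\rfloor$ to be H\"older with exponent $r-\lfloor r\rfloor$. This is a Banach space, or a Fr\'echet space if $r=\infty$. We always write
\[
f=\id+\varphi .
\]
We say that a \emph{prevalent $C^r$ diffeomorphism} has a given property if, for all $\varphi$ in a prevalent subset of $C^r$, the map $f$ has the property whenever it is a diffeomorphism. Note that $f$ is a diffeomorphism for all $\varphi$ in a neighbourhood of $0$.

\subsection{Main results}

Our first result is that the visibility conjecture holds $C^1$-generically, and for all views at once.

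\begin{thm}\label{c1}
Let $K\subset\R^d$ be compact and non-empty. A prevalent $C^1$ diffeomorphism $f$ satisfies
\[
\hd\Vis_\omega f(K)=\min\{\hd K,d-1\}
\]
for every direction $\omega$ and every viewpoint $\omega\notin f(K)$.
\end{thm}

Nothing is assumed about $K$. It could be the graph of any continuous function on $[0,1]^2$, a self-similar set with overlaps, or Orponen's counterexample. Smoother perturbations have less freedom, and for them we obtain the following bound.

\begin{thm}\label{main}
Let $K\subset\R^d$ be compact and let $r\in[1,\infty]$. A prevalent $C^r$ diffeomorphism $f$ satisfies
\[
\hd\Vis_\omega f(K)\leq d-\frac{1}{\min\{r,2\}}
\]
for every view $\omega$.
\end{thm}

For $r<2$ this is smaller than the bound $d-1/2$ of \cite{or,hjl}, which is optimal for unperturbed sets. For $r\geq2$ it says that a generic perturbation removes all exceptions to that bound. Our last theorem shows that the exponent cannot be lowered for any $r$.

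\begin{thm}\label{tight}
Let $r\in(1,\infty]$. There are a compact set $K\subset B(0,1)\subset\R^d$ and a neighbourhood $\mathcal U$ of $0$ in $C^r$ such that for every $\varphi\in\mathcal U$
\[
\hd\Vis_\omega f(K)\geq d-\frac{1}{\min\{r,2\}}
\]
for every direction $\omega$ and every viewpoint $\omega\notin B(0,1)$.
\end{thm}

So every counterexample to the visibility conjecture can be destroyed by an arbitrarily small $C^1$ perturbation, whereas for each $r>1$ there are counterexamples which no small $C^r$ perturbation destroys.

The exponent arises as follows. A $C^r$ perturbation can move pieces of diameter about $\delta^{1/r}$ independently through a distance $\delta$. A line passing within $\delta$ of many substantial pieces is therefore very likely to hit one. This leaves room for about $\delta^{1/r-1}$ visible $\delta$-cubes in each of $\delta^{1-d}$ tubes. The concentration argument which makes this precise is in the spirit of Shmerkin and Suomala \cite{ss}. For $r\geq2$ we use instead a randomised form of the $L^2$ method of \cite{orponen,dabrowski,or}. Random diffeomorphisms were used for a different purpose by Ekstr\"om \cite{ekstrom}.

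The example in \cite{large} relies on long straight tubes avoiding an arithmetic grid, and Theorem \ref{tight} needs a different construction. Ours borrows two ideas from work on the minimal distance problem for point-line pairs. One is the self-affine iteration of Logunov and Zakharov \cite{lz}. The other is to exclude incidences by means of a positive definite quadratic form, as Pohoata \cite{pohoata} does in number fields; this device goes back to Behrend \cite{behrend}. The new ingredient is the interlaced digit expansion of Lemma \ref{digits}.

\section{Heavy cubes and lines of sight}\label{heavy}

This section contains the deterministic part of the upper bounds. Fix a compact set $K$ and an exponent $t\in(d-1,d)$. In Sections \ref{heavy}--\ref{proof1} we abbreviate
\[
\delta=2^{-m},\qquad \rho=2^{-n}.
\]
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on data that have been fixed. In particular $C$ never depends on $m$ or $n$.

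A \emph{cube of level $m\geq0$} is a half-open dyadic cube of side $\delta$ which meets $K$. Let $\HC$ denote $t$-dimensional Hausdorff content, defined using covers by dyadic cubes and their side lengths. It has the same null sets as $\mathcal H^t$. A cube $Q$ of level $m$ is \emph{heavy} if $\HC(K\cap Q)\geq\delta^t/2$.

\begin{lma}\label{often}
$\mathcal H^t$-almost every point of $K$ lies in infinitely many heavy cubes.
\end{lma}

\begin{proof}
Let $Z$ be the set of points of $K$ lying in no heavy cube of level at least $m$. If a cube $Q$ of level at least $m$ meets $Z$, then $K\cap Q$ can be covered by smaller cubes whose sides have $t$-th powers summing to less than half that of $Q$. Start with the cubes of level $m$ meeting $Z$ and make this replacement repeatedly, each time discarding the cubes which miss $Z$. This gives $\HC(Z)=0$.
\end{proof}

By Frostman's lemma \cite[Theorem 8.8]{mattila}, for each heavy cube $Q$ of level $m$ there is a probability measure $\nu_Q$ on $K\cap\overline Q$ with $\nu_Q(B(x,s))\lesssim(s/\delta)^t$ for all $x$ and $s>0$. For a cube $R$ of level at most $m$ let
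\[
\mu_{m,R}=\delta^{d-1}\sum_{Q\subset R}\nu_Q ,
\]
the sum being over heavy cubes of level $m$. Put $m'=m-\lceil\log_2m\rceil$, so that $m\delta\leq2^{-m'}<2m\delta$. We only consider $m\geq10$, for which $m'\geq m/2$. Writing $\beta_n(\mu)=\sup_x\mu(B(x,\rho))$, we have for $n\geq m'$
\begin{equation}\label{frost}
\beta_n(\mu_{m,R})\lesssim n^d\delta^{d-1}(\rho/\delta)^t,\qquad \sum_R\mu_{m,R}(K)\lesssim m\delta^{-1}.
\end{equation}

Write points of $\R^d$ as $y=(\hat y,y_d)$. We identify $(a,b)\in\R^{d-1}\times\R^{d-1}$ with the line $\ell$ on which
\[
\pi_\ell(y)=\hat y-a-y_db
\]
vanishes. Call $\ell$ \emph{steep} if $|b|_\infty\leq1$; then $|\pi_\ell(y)|$ is comparable to the distance from $y$ to $\ell$. Every line is steep for some choice of the distinguished coordinate, and our arguments apply equally to each of the $d$ choices.

A \emph{cell of level $n$} is a dyadic cube of side $\rho$ in the space of parameters $(a,b)$. The steep lines having a given direction, or passing through a given point, satisfy an equation
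\begin{equation}\label{pencil}
\lambda a+\lambda'b=c,\qquad\text{where }\lambda^2+\lambda'^2=1\text{ and }c\in\R^{d-1}.
\end{equation}
Those which meet a fixed bounded set therefore occupy $\lesssim\rho^{1-d}$ cells of level $n$.

Fix a smooth $\psi:\R^{d-1}\to[0,1]$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. For a map $f$ and a finite measure $\mu$ on $K$ define the density
\[
D_n(\mu,\ell)=\rho^{1-d}\int\psi\big(\pi_\ell(f(x))/\rho\big)\,d\mu(x).
\]
If $\ell$ misses the compact set $f(\operatorname{supp}\mu)$, then $D_n(\mu,\ell)=0$ for all large $n$.

Now fix a diffeomorphism $f$, a view $\omega$ and $\eta>0$. Note that $f$ is Lipschitz on $\R^d$ and bi-Lipschitz on $K$. Let $\ell_x$ be the line of sight through $f(x)$, that is, the full line through $f(x)$ parallel to the direction $\omega$ or passing through the viewpoint $\omega$. We regard a direction as being at infinite distance from every point.

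Let $V$ be the set of $x\in K$ such that $f(x)\in\Vis_\omega f(K)$, the line $\ell_x$ is steep, and $f(x)$ is at distance at least $\eta$ from $\omega$. Let $V_m$ be the part of $V$ covered by heavy cubes of level $m$. By Lemma \ref{often}, to prove $\hd\Vis_\omega f(K)\leq t$ it suffices to show, for every $\eta$ and each choice of distinguished coordinate, that
\begin{equation}\label{goal}
\sum_m\HC(f(V_m))<\infty .
\end{equation}

Call a cube $R$ \emph{clear} for $x\in V$ if $\ell_x$ misses $f(K\cap\overline R)$ and $f(\overline R)$ is at distance at least $\eta/2$ from $\omega$. Put
\[
L_m(x)=\max\big\{D_{m'}(\mu_{m,R},\ell_x): R\text{ is clear for $x$ and has level at most }m\big\},
\]
with $\max\emptyset=0$. Up to powers of $m$, this counts the heavy cubes which the line of sight narrowly misses.

\begin{lma}\label{count}
Let $m$ be large and $L\geq1$. Suppose that $W\subset V$, that $L_m\leq L$ on $W$, and that the lines $\ell_x$, $x\in W$, lie in a single cell of level $m$. Then $W$ meets $\lesssim m^dL$ heavy cubes of level $m$. Consequently
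\begin{equation}\label{content}
\HC\big(f\{x\in V_m:L_m(x)\leq L\}\big)\lesssim m^dL\,\delta^{t-d+1}.
\end{equation}
\end{lma}

\begin{proof}
Let $z_d$ be the last coordinate of the viewpoint. For a direction $e$ let $z_d=\pm\infty$, according to the sign of $e_d$. Splitting $W$ in two, we may assume by symmetry that $f_d<z_d$ on $W$. By steepness, $f_d\leq z_d-\eta/\sqrt d$ on $W$.

Take $M$ points of $W$ in distinct heavy cubes of level $m$, and let $x$ be one at which $f_d$ is least. Each other chosen point $x'$ has $|\pi_{\ell_x}(f(x'))|\lesssim\delta$, and so
\[
|x'-x|\lesssim|f(x')-f(x)|\lesssim f_d(x')-f_d(x)+\delta .
\]
Thus $f_d(x')-f_d(x)\gtrsim|x'-x|$ for all but boundedly many $x'$. For such $x'$ let $R$ be the dyadic cube containing $x'$ with side in $(\frac c2|x'-x|,c|x'-x|]$, where $c>0$ is a small constant. If $c$ is small enough, then $f_d(x)<f_d<z_d$ on $\overline R$ and $f(\overline R)$ is at distance at least $\eta/2$ from $\omega$. As $f(x)$ is visible, $R$ is clear for $x$. After discarding boundedly many more points, each $R$ has level at most $m$.

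Only boundedly many cubes $R$ of each level occur. So either $M\lesssim1$, or some $R$ contains $\gtrsim M/m$ of the chosen heavy cubes. On the closure of each of these, $|\pi_{\ell_x}\circ f|\lesssim\delta$, which is less than $2^{-m'}/2$ for large $m$. Hence
\[
L\geq D_{m'}(\mu_{m,R},\ell_x)\gtrsim(m\delta)^{1-d}\delta^{d-1}M/m=M/m^d .
\]
Summing over the $\lesssim\delta^{1-d}$ cells which contain lines of sight gives (\ref{content}).
\end{proof}

\section{Random perturbations}\label{random}

In this section we construct the measures which witness prevalence, and use them to compare $D_n$ with $D_{n+1}$.

For a cube $U$ of level $j\geq1$ with centre $c_U$, let $\chi_U$ be a rescaled copy of a fixed smooth bump function, equal to $1$ on $U$ and supported in the concentric cube of twice the side. Let $\xi_U\in\R^d$ and $\Xi_U\in\R^{d\times d}$ be random, all entries being independent with density $\frac12e^{-|s|}$. Put
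\[
g(x)=\sum_{j\geq1}w_j\sum_{U\text{ of level }j}\chi_U(x)\big(\xi_U+2^j\,\Xi_U(x-c_U)\big),
\]
where the weights $w_j$ are to be chosen.

By the Borel--Cantelli lemma, the entries at level $j$ are almost surely $O(j)$. The $j$-th term then has $C^r$ norm $O(jw_j2^{rj})$ for finite $r$. So the series converges almost surely in $C^r$ if $w_j=j^{-3}2^{-rj}$, and in $C^\infty$ if $w_j=2^{-j^2}$. The law of $g$ is carried by a closed separable subspace, and so gives positive mass to a compact set. A Borel set $G$ is therefore prevalent if, for every fixed $\varphi_0$, we have $\varphi_0+g\in G$ almost surely. In the proofs in this section
\[
f=\id+\varphi_0+g ,
\]
and implied constants are deterministic.

Divide the cubes of level $j$ into $2^d$ \emph{classes} according to the parities of their integer coordinates. If $U\neq U'$ are in the same class, then $\chi_{U'}$ vanishes on $U$. Thus, given all the variables not belonging to that class, the restrictions of $f$ to the cubes of the class are independent.

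\begin{prop}\label{conc}
Let $1\leq r<\infty$. For each $n$ let $\mathcal M_n$ be a family of at most $2^{O(n)}$ finite measures on $K$. A prevalent $C^r$ diffeomorphism has the following property. For all large $n$, all $\mu\in\mathcal M_n$ and all steep lines $\ell$,
\begin{equation}\label{step}
\Big|\sqrt{D_{n+1}(\mu,\ell)}-\sqrt{D_n(\mu,\ell)}\Big|\leq n^{-3/2}\sqrt{D_n(\mu,\ell)}+n^{d+4}\sqrt{\rho^{1/r-d}\beta_n(\mu)} .
\end{equation}
\end{prop}

\begin{proof}
Each inequality (\ref{step}) is a closed condition on $\varphi$, and being bi-Lipschitz on $K$ is an $F_\sigma$ condition. So it suffices to show that, almost surely, either $f$ is not bi-Lipschitz on $K$ or the property holds.

Take $w_j=j^{-3}2^{-rj}$. Given a large $n$, let $j$ be the largest integer with $w_j\geq n^2\rho$. Then $\rho\leq2^{-j}\lesssim n^5\rho^{1/r}$. Call $f$ \emph{$n$-regular} if it is $n$-bi-Lipschitz on $K$ and $|f|\leq n$ on $K$.

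Fix $\mu$, $\ell$ and a class of cubes of level $j$. Condition on all the variables except the $\xi_U$ in this class. On each such $U$ we have $f=h+w_j\xi_U$, where $h$ is now fixed. The sums over the class
\[
S=\sum_UD_n(\mu|_U,\ell),\qquad S'=\sum_UD_{n+1}(\mu|_U,\ell)
\]
each have independent non-negative terms. We may suppose that $h$ is $n$-bi-Lipschitz on each $K\cap U$, since otherwise $f$ is not $n$-regular. Whatever the value of $\xi_U$, the part of $f(K\cap U)$ within $\rho$ of $\ell$ is covered by $\lesssim n2^{-j}/\rho$ balls of radius $\rho$. The preimage in $K\cap U$ of each ball has measure $\lesssim n^d\beta_n(\mu)$. So every term of $S$ and $S'$ is at most
\[
B=Cn^{d+6}\rho^{1/r-d}\beta_n(\mu).
\]

Next we compare the conditional means $M$ and $M'$ of $S$ and $S'$. For $x\in U$, the density $p_x$ of $\pi_\ell(f(x))$ is a mixture of translates of the density of $w_j\hat\xi_U$. Hence $p_x(u)/p_x(0)$ lies between $e^{-|u|_1/w_j}$ and $e^{|u|_1/w_j}$. The point $x$ contributes
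\[
\int\psi(u)p_x(\rho u)\,du\qquad\text{and}\qquad\int\psi(u)p_x(\rho u/2)\,du
\]
to $M$ and $M'$ respectively. Both equal $e^{O(n^{-2})}p_x(0)\int\psi$. Therefore $M'=e^{O(n^{-2})}M$.

For a sum $S$ of independent variables with values in $[0,B]$ and mean $M$, Chernoff's inequality bounds the probability of the tail beyond $s$, on either side of $M$, by $\exp(-(s\log(s/M)-s+M)/B)$. Since $s\log(s/M)-s+M\geq(\sqrt s-\sqrt M)^2$, we get
\[
\mathbb P\big(|\sqrt S-\sqrt M|>n\sqrt B\big)\leq2e^{-n^2},
\]
and likewise for $S'$. Now sum over the classes, using the triangle inequality in $\R^{2^d}$. Outside an event of probability $\lesssim e^{-n^2}$, if $f$ is $n$-regular then
\begin{equation}\label{step2}
\Big|\sqrt{D_{n+1}(\mu,\ell)}-\sqrt{D_n(\mu,\ell)}\Big|\lesssim n^{-2}\sqrt{D_n(\mu,\ell)}+n\sqrt B .
\end{equation}

Apply this to every $\mu\in\mathcal M_n$ and every line in a $\rho^{3d}$-net of the steep lines with $|a|_\infty\leq3n$. There are $2^{O(n)}$ such pairs, so almost surely no exceptional event occurs for large $n$. Suppose $f$ is $n$-regular. Then both densities vanish on steep lines with $|a|_\infty>3n$. They are also Lipschitz in $\ell$ with constant $\lesssim n\rho^{-d}\mu(K)\lesssim n\rho^{-2d}\beta_n(\mu)$, so moving to the nearest line of the net changes them by at most $B$. Hence (\ref{step2}) holds for all steep lines, and it implies (\ref{step}) for large $n$. Finally, a map which is bi-Lipschitz on $K$ is $n$-regular for all large $n$.
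\end{proof}

For $r\geq2$ we use far fewer independent pieces, and rely on a second moment estimate within each. For the rest of this section let
\[
w_j=2^{-j^2},\qquad j=j(n)=\lceil n^{1/3}\rceil .
\]
Thus $w_j^{-1}$ and the number of cubes of level $j$ are both $\rho^{-o(1)}$. For a cell $T$ of level $n$ put
\[
O_n(\mu,T)=\sup_{\ell\in T}|D_n(\mu,\ell)-D_{n+1}(\mu,\ell)| .
\]

\begin{lma}\label{moment}
Let $U$ be a cube of level $j$, let $\mu$ be a finite measure on $K\cap U$, and let $T$ be a cell of level $n$. Conditionally on all the variables except $\xi_U$ and $\Xi_U$,
\[
\mathbb E\big(O_n(\mu,T)^2\,\mathbf 1_{\{\sup_U|f_d|\leq n\}}\big)\leq\rho^{1-d-o(1)}\beta_n(\mu)\,\mu(K),
\]
uniformly in $U$, $\mu$, $T$ and the conditioning.
\end{lma}

\begin{proof}
Condition also on the last rows of $\xi_U$ and $\Xi_U$. This fixes $f_d$, and we may assume that $|f_d|\leq n$ on $U$. Let $G=D_n(\mu,\cdot)-D_{n+1}(\mu,\cdot)$. Applying the fundamental theorem of calculus in each variable, $\sup_TG^2$ is at most a constant times the sum of the averages over $T$ of $(\rho^{|\gamma|}\partial^\gamma G)^2$, for $\gamma\in\{0,1\}^{2(d-1)}$. Writing $Z_x=\pi_\ell(f(x))$, we have
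\[
\rho^{|\gamma|}\partial^\gamma G(\ell)=\rho^{1-d}\int\Psi(Z_x/\rho)\,\phi(x)\,d\mu(x).
\]
Here $\Psi$ is a partial derivative, possibly of order zero, of $\psi(u)-2^{d-1}\psi(2u)$, and $\pm\phi$ is a power of $f_d$ with $|\phi|\leq n^d$. Note that $\Psi$ is bounded, is supported in $B(0,1)$ and has integral zero.

Fix $\ell$ and distinct $x,y\in U$. Choose $i$ with $|x_i-y_i|\geq|x-y|/\sqrt d$, and condition on all but the $i$-th column of $\Xi_U$. Let $\zeta\in\R^{d-1}$ be the part of that column which is still random. Up to additive constants,
\[
Z_x=w_j(\hat\xi_U+\lambda_1\zeta),\qquad Z_y=w_j(\hat\xi_U+\lambda_2\zeta),
\]
where $|\lambda_1|,|\lambda_2|\leq1$ and $\lambda=|\lambda_1-\lambda_2|\gtrsim|x-y|$. This linear map has determinant of modulus $(w_j^2\lambda)^{d-1}$, and its inverse has norm $\lesssim(w_j\lambda)^{-1}$. The joint density of $(Z_x,Z_y)$ is therefore Lipschitz with constant $\lesssim w_j^{-2d}|x-y|^{-d}$. Also $Z_x$ has density $\lesssim w_j^{1-d}$. Using $\int\Psi=0$ together with the first of these bounds, or the second bound alone, we obtain
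\[
\big|\mathbb E\,\Psi(Z_x/\rho)\Psi(Z_y/\rho)\big|\lesssim w_j^{-2d}\rho^{d-1}\min\big\{1,(\rho/|x-y|)^d\big\}.
\]
This is also valid for $x=y$. Since $\mu(B(x,s))\lesssim(s/\rho)^d\beta_n(\mu)$ for $s\geq\rho$, the minimum has integral $\lesssim n\beta_n(\mu)\mu(K)$ with respect to $\mu\times\mu$. The lemma follows.
\end{proof}

Consider the steep lines with $|a|_\infty\leq n$. By choosing the coefficients in (\ref{pencil}) from a $(\rho/n)$-net, we obtain $2^{O(n)}$ families of cells of level $n$, which we call \emph{pencils}, with two properties. Each pencil consists of $\lesssim(n/\rho)^{d-1}$ cells. For every view, all the lines of sight under consideration lie in the cells of a single pencil.

Let $\epsilon>0$. Given $m$ with $m'\leq n$ and a pencil $P$ of level $n$, call a cube $U$ of level $j(n)$ \emph{bad} if
\begin{equation}\label{bad}
\sum_R\sum_{T\in P}O_n(\mu_{m,R}|_U,T)^2>\rho^{1-d-\epsilon}\delta^{-1}(\rho/\delta)^{t-d+1},
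\end{equation}
where $R$ runs over the cubes of level at most $m$.

\begin{prop}\label{few}
Let $r\in[1,\infty]$ and $\epsilon>0$. There is a constant $q$ such that, for a prevalent $\varphi\in C^r$ and all large $n$, there are at most $q$ bad cubes for each $m$ and $P$.
\end{prop}

\begin{proof}
The left side of (\ref{bad}) is continuous in $\varphi$, so the condition is Borel. Fix $n$, $m$, $P$ and a class of cubes of level $j$, and condition on the variables not belonging to that class. The events
\[
\{U\text{ is bad and }\textstyle\sup_U|f_d|\leq n\},\qquad U\text{ in the class},
\]
are then independent. By Lemma \ref{moment}, (\ref{frost}) and Markov's inequality, each has probability at most $\rho^{\epsilon-o(1)}$. There are $\rho^{-o(1)}$ of them, so for large $n$ the probability that at least $q_0$ occur is at most $\rho^{\epsilon q_0/2}$. There are $2^{O(n)}$ choices of $m$, $P$ and the class. If $q_0$ is large, the Borel--Cantelli lemma gives the result with $q=2^dq_0$, since the condition on $f_d$ holds for all $U$ once $n$ is large.
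\end{proof}

\section{Proofs of Theorems \ref{c1} and \ref{main}}\label{proof1}

We first prove Theorem \ref{main}. It is enough to fix $t$ with $d-1/\min\{r,2\}<t<d$ and to establish (\ref{goal}), for a prevalent diffeomorphism and all $\omega$ and $\eta$. We may then let $t$ decrease along a sequence.

\begin{proof}[Proof of Theorem \ref{main} for $1\leq r<2$]
Let $\mathcal M_n$ consist of the measures $\mu_{m,R}$ with $m'\leq n$, and let $f$ be as in Proposition \ref{conc}. Put $\tau=t-d+1/r>0$. Let $m$ be large, let $x\in V$, and let $R$ be a cube of level at most $m$ which is clear for $x$. Write $D_n=D_n(\mu_{m,R},\ell_x)$. By (\ref{step}) and (\ref{frost}), for all $n\geq m'$,
\[
(1-n^{-3/2})\sqrt{D_n}\leq\sqrt{D_{n+1}}+Cn^{2d+4}\sqrt{\delta^{1/r-1}(\rho/\delta)^\tau}.
\]
Since $R$ is clear, $D_n=0$ for large $n$. The product of the factors $1-n^{-3/2}$ is bounded below, so iterating back to $n=m'$ gives $D_{m'}\leq m^{O(1)}\delta^{1/r-1}$. Thus $L_m\leq m^{O(1)}\delta^{1/r-1}$ on $V$. Now (\ref{content}) gives $\HC(f(V_m))\lesssim m^{O(1)}\delta^\tau$, which is summable.
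\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $r\geq2$]
Put $\tau=t-d+1/2\in(0,1/2)$ and $\epsilon=\tau/10$. Let $f$ be a diffeomorphism satisfying the conclusion of Proposition \ref{few}, and fix $\omega$ and $\eta$. For each large $n$ fix a pencil $P$ of level $n$ containing the lines $\ell_x$, $x\in V$.

By (\ref{content}), the points of $V_m$ with $L_m\leq\delta^{-1/2}$ contribute $\lesssim m^d\delta^\tau$ to $\HC(f(V_m))$, and this is summable. Since $L_m\lesssim\delta^{-d}$, every other $x\in V_m$ satisfies $L/2<L_m(x)\leq L$ for one of $O(m)$ numbers $L=2^i\delta^{-1/2}$ with $i\geq1$.

Consider such an $x$, with $m$ large. For some clear cube $R$, the density $D_n(\mu_{m,R},\ell_x)$ exceeds $L/2$ at $n=m'$ and vanishes for large $n$. So for some $n\geq m'$ it changes by at least $L/(2n^2)$ between $n$ and $n+1$. Splitting the measure among the cubes of level $j=j(n)$, we find one of them, $U$, with
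\begin{equation}\label{jump}
|D_n(\mu_{m,R}|_U,\ell_x)-D_{n+1}(\mu_{m,R}|_U,\ell_x)|\geq L\rho^\epsilon .
\end{equation}
We fix $m$, $n$ and $L$, and estimate the content of the set of corresponding points $f(x)$ in two cases.

\emph{Case 1: $U$ is bad.} By (\ref{jump}), $\ell_x$ passes within $\rho$ of $f(U\cap\overline R)$. Hence $f(c_U)$ is at distance $\lesssim2^{-j}$ from $\ell_x$, and at distance at least $\eta/4$ from $\omega$. It follows that $f(x)$ is at distance $\lesssim2^{-j}$ from the line of sight through $f(c_U)$. There are at most $q$ bad cubes. So these points lie in $q$ tubes of bounded length and radius $\lesssim2^{-j}$, and have content
\begin{equation}\label{case1}
\lesssim2^{-(t-1)j(n)} .
\end{equation}

\emph{Case 2: $U$ is not bad.} Let $T\in P$ be the cell containing $\ell_x$. Sum the reverse of (\ref{bad}) over the cubes which are not bad and compare with (\ref{jump}). The number of cells $T$ which can occur is
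\[
\lesssim L^{-2}\rho^{1-d-4\epsilon}\delta^{-1}(\rho/\delta)^{t-d+1}.
\]
Since $\rho/\delta\leq2m\leq4n$, each $T$ meets at most $n^{O(1)}$ cells of level $m$. By Lemma \ref{count}, the points $x\in V_m$ with $\ell_x\in T$ and $L_m(x)\leq L$ lie in at most $n^{O(1)}L$ cubes of level $m$. Their images also lie in one tube of radius $\lesssim\rho$, and so can be covered by $n^{O(1)}L\delta/\rho$ balls of radius $\rho$. As $L\geq\delta^{-1/2}$, the total content in this case is
\begin{equation}\label{case2}
\lesssim L^{-1}\rho^{t-d-5\epsilon}(\rho/\delta)^{t-d+1}\leq\rho^{\tau-5\epsilon}(\rho/\delta)^\tau\lesssim n\rho^{\tau/2}.
\end{equation}

For each $n$ there are $O(n^2)$ choices of $m$ and $L$. Since $t>1$, both (\ref{case1}) and (\ref{case2}) are summable over $n$ after multiplication by $n^2$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{c1}]
The upper bound follows from Theorem \ref{main} with $r=1$, together with $\hd f(K)=\hd K$. For the lower bound we may assume $\hd K>0$. Let $s$ be rational with $0<s<\min\{\hd K,d-1\}$, and let $\mu$ be a probability measure on $K$ with $\beta_n(\mu)\lesssim\rho^s$. Apply Proposition \ref{conc} with $r=1$ and $\mathcal M_n=\{\mu\}$. Iterating (\ref{step}) forwards and using $s<d-1$, we get $D_n(\mu,\ell)\lesssim n^{O(1)}\rho^{1-d+s}$, uniformly in $\ell$. Hence for each $s'<s$, every tube of radius $u$ has $f_*\mu$-measure $\lesssim u^{s'}$.

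Let $\omega$ be a direction or a viewpoint outside $f(K)$. By compactness, the line of sight through any point of $f(K)$ contains a visible point. So if $\Vis_\omega f(K)$ is covered by small balls of radii $u_i$, then $f(K)$ is covered by tubes of radii $\lesssim u_i$. This gives $\sum_iu_i^{s'}\gtrsim1$. Therefore $\hd\Vis_\omega f(K)\geq s$, and the theorem follows on intersecting the prevalent sets obtained for the various $s$.
\end{proof}

\section{Proof of Theorem \ref{tight}}\label{proof2}

This section is independent of Sections \ref{heavy}--\ref{proof1}, and we reuse some letters. Put $\alpha=\min\{r,2\}-1\in(0,1]$.

The building blocks will be finite sets of `needles' in the plane. A \emph{needle} is a triple $\nu=(x,y,\theta)$, thought of as a short segment of slope $\theta$ centred at $(x,y)$. For two needles let
\[
E(\nu,\nu')=y'-y-\theta(x'-x),
\]
which is the height of the centre of $\nu'$ above the line of $\nu$. We first find almost $N^3$ needles, of length about $1/N$, none of which obstructs another even if the line of sight turns through an angle of about $1/N$. We then arrange that all slopes occur, and finally we iterate.

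\begin{lma}[Needles]\label{digits}
Let $k\geq5$ be odd, let $A=(100k)^k$ and let $N=A^{kn_0}$, where $n_0\in\mathbb N$. There are $A^{-k^2}N^{-1}$-separated sets $X,\Theta\subset[0,1/2]$, each with at least $N^{1-2/k}$ elements, and sets $Y(x,\theta)\subset[0,1]$, each with exactly $N^{1-3/k}$ elements, with the following property. Any two distinct needles in
\[
\{(x,y,\theta):x\in X,\ \theta\in\Theta,\ y\in Y(x,\theta)\}
\]
satisfy
\begin{equation}\label{sep0}
|E(\nu,\nu')|\geq A^{-k^2}\big(N^{-2}+N^{-1}|x'-x|+N^{-1}|\theta'-\theta|\big).
\end{equation}
\end{lma}

\begin{proof}
Let $\mathcal D=10\Z\cap[0,A/(10k)]$. Let $\Theta$ and $X$ consist of the numbers
\[
\theta=\sum_{n=0}^{n_0-1}\sum_{p=1}^{k-1}\theta_{n,p}A^{-kn-(k-1)p},\qquad
x=\sum_{n=0}^{n_0-1}\sum_{p=1}^{k-1}x_{n,p}A^{-kn-(k-1)(k-p)}
\]
with digits in $\mathcal D$. Digits whose indices are out of range are taken to be $0$. In each sum the exponents are distinct, since an exponent determines $p$ modulo $k$. The claims about $X$ and $\Theta$ follow, because $(\#\mathcal D)^{k-1}\geq A^{k-2}$.

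Write $\theta_n,x_n\in\mathcal D^{k-1}$ for the vectors of digits with first index $n$. Split $\theta=\theta^{<n}+\theta^{\geq n}$ according to the first index, and similarly for $x$. Then
\begin{equation}\label{tail}
0\leq\theta^{\geq n},\ x^{\geq n}\leq A^{-kn-k+2}.
\end{equation}

\emph{The choice of $y$.} For each $n$ the number $y$ will record the vector $\theta_n-x_n$ and one quadratic check sum. Put $m_n=2kn+k(k-1)$ and
\[
s_n=\sum_{p}(\theta_{n,p}-x_{n,p})A^{p-1},\qquad
q_n=\theta_n\cdot x_n-\tfrac12|x_n|^2+A^{-1}\sum_p\theta_{n,p}\,x_{n+1,p+1}.
\]
For $0\leq n<n_0$ we require
\begin{align}
A^{2kn+k}\,(y-\theta^{<n}x)&\in s_n+[0,1]+A^{k-1}\Z,\label{record}\\
A^{m_n}\,(y-\theta^{<n}x)&\in q_n+[0,1]+A^2\Z.\label{check}
\end{align}
For fixed $x$ and $\theta$, each condition confines $y$ to intervals of length $A^{-b}$ repeated with period $A^{-a}$. The range $[a,b]$ is $[2kn+1,2kn+k]$ for (\ref{record}) and $[m_n-2,m_n]$ for (\ref{check}). As $k$ is odd, $m_n$ is a multiple of $2k$, so all these ranges are disjoint.

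Starting from $[0,1]$, impose the conditions in order of increasing $a$. An interval of length $A^{-b}$ contains at least $A^{a'-b}-2\geq1$ whole intervals of the next condition, whose range begins at $a'>b$. Each condition (\ref{record}) is followed by a condition with $a'-b\geq k-2$. So we finish with at least $A^{(k-3)n_0}=N^{1-3/k}$ intervals. Let $Y(x,\theta)$ consist of that many of their left endpoints. These are $A^{-m_{n_0-1}}$-separated, which proves (\ref{sep0}) when $(x,\theta)=(x',\theta')$.

\emph{Separation.} Otherwise let $n$ be least with $(x_n,\theta_n)\neq(x'_n,\theta'_n)$. By (\ref{tail}) the bracket in (\ref{sep0}) is at most $3A^{-2kn}$. It therefore suffices to prove $|E|\geq A^{-m_n}$, where $E=E(\nu,\nu')$. The two needles have the same $\theta^{<n}$ and $x^{<n}$, so
\begin{equation}\label{split}
E=(y'-\theta^{<n}x')-(y-\theta^{<n}x)-\theta^{\geq n}\big(x'^{\,\geq n}-x^{\geq n}\big).
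\end{equation}

Suppose first that $\theta_n-x_n\neq\theta'_n-x'_n$. Then $s'_n-s_n$ is a non-zero multiple of $10$ with modulus less than $A^{k-1}/2$. By (\ref{tail}), the last term of (\ref{split}) has modulus at most $A^{-2kn-k}$. So (\ref{record}) gives $A^{2kn+k}|E|\geq8$, which is enough.

In the remaining case
\[
\Delta=x'_n-x_n=\theta'_n-\theta_n\neq0 .
\]
Expand $A^{m_n}\theta^{\geq n}(x'^{\,\geq n}-x^{\geq n})$ as the sum, over $i,j\geq0$ and $1\leq p,p'\leq k-1$, of
\[
\theta_{n+i,p}\,(x'_{n+j,p'}-x_{n+j,p'})\,A^{-c},\qquad c=k(i+j)+(k-1)(p-p').
\]
The terms with $c\leq-2$ lie in $A^2\Z$. For each $c\geq2$ there are at most $k^2+c$ terms, because a term is determined by the position of its $\theta$-digit, which lies between $kn$ and $m_n+c-kn$. Each has modulus at most $A^{2-c}/(10k)^2$, so the terms with $c\geq2$ contribute at most $1$ in total.

Now let $|c|\leq1$. We have $p'-p\equiv c\pmod k$ and $|p'-p|\leq k-2$. This forces $p'-p=c$, and hence $i+j=c$. So either $i=j=0$ and $p'=p$, or $i+j=1$ and $p'=p+1$. Modulo $A^2$, and with an error of at most $1$, the whole sum is therefore
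\[
\theta_n\cdot\Delta+A^{-1}\sum_p\theta_{n+1,p}\,\Delta_{p+1}+A^{-1}\sum_p\theta_{n,p}\,(x'_{n+1,p+1}-x_{n+1,p+1}).
\]
On the other hand,
\[
q'_n-q_n=\theta_n\cdot\Delta+\tfrac12|\Delta|^2+A^{-1}\sum_p\big(\theta'_{n,p}\,x'_{n+1,p+1}-\theta_{n,p}\,x_{n+1,p+1}\big).
\]
Subtracting, and using (\ref{check}) and (\ref{split}), we find that $A^{m_n}E$ is congruent modulo $A^2$ to a number within $2$ of
\[
\tfrac12|\Delta|^2+A^{-1}\sum_p\big(\Delta_p\,x'_{n+1,p+1}-\theta_{n+1,p}\,\Delta_{p+1}\big).
\]
The second term has modulus at most $\sum_p|\Delta_p|\leq|\Delta|^2/10$, as each $\Delta_p$ is a multiple of $10$. Also $100\leq|\Delta|^2\leq A^2/100$. So $A^{m_n}E$ is congruent to a number in $[1,A^2/2]$, and $|E|\geq A^{-m_n}$.
\end{proof}

For $0<u\leq v\leq1/10$, a \emph{$(u,v)$-configuration} is a finite set of needles in $[-\frac12,\frac12]^2\times[-2,2]$, any two distinct members of which satisfy
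\begin{equation}\label{sep}
|E(\nu,\nu')|\geq10\big(uv+v|x'-x|+u|\theta'-\theta|\big).
\end{equation}

\begin{lma}[Configurations]\label{config}
Let $0<\epsilon\leq1$. There is a $(u,v)$-configuration $\mathcal N$ with $v^{1+\epsilon}\leq u^\alpha\leq v/2$ such that for every $\sigma\in[-1,1]$ some subset $\mathcal N(\sigma)$ has the following properties.
\begin{itemize}
\item[(1)] Its needles have $|\theta-\sigma|\leq v/2$.
\item[(2)] It has at least $(uv)^{\epsilon-1}$ elements.
\item[(3)] For any interval of length $4u$, the proportion of its needles with $x$ in that interval is at most $u^{1-\epsilon}$.
\end{itemize}
\end{lma}

\begin{proof}
Apply Lemma \ref{digits} with $k\geq12/\epsilon$, and take $n_0$ large in terms of $k$ and $\alpha$. Put $v=A^{-k^2}/(10N)$, so that $N^{-1-1/k}\leq v\leq N^{-1}$. The needles of that lemma satisfy (\ref{sep}) with $u=v$.

If $c$ is uniformly distributed on $[-2,1]$, then a given point of $[-1,1]$ is within $v/4$ of $\Theta+c$ with probability at least $v\,\#\Theta/12\geq N^{-3/k}/12$. Taking independent samples and a union bound over a $v/4$-net, we find $c_0,\dots,c_{J-1}\in[-2,1]$, with $J\leq N^{4/k}$, such that every point of $[-1,1]$ is within $v/2$ of some $\Theta+c_j$. Put
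\[
L=\lceil2^{1/\alpha}v^{1-1/\alpha}\rceil,\qquad\lambda=\frac1{50LJ},\qquad u=\lambda v .
\]
Then $u^\alpha\leq v/2$ and $u^\alpha\geq vN^{-5/k}\geq v^{1+\epsilon}$.

Let $\mathcal N$ be the union of the images of our needles under the $LJ$ maps
\[
(x,y,\theta)\mapsto\big(\lambda(x+i),\ \lambda(y+c_jx+20i),\ \theta+c_j\big),\qquad0\leq i<LJ,
\]
where $j$ is the residue of $i$ modulo $J$. Each map multiplies $E$ and $x'-x$ by $\lambda$ and preserves $\theta'-\theta$, so (\ref{sep}) holds within each copy. For needles in copies $i\neq i'$ we have $|x'-x|\leq2\lambda|i-i'|$ and $|y'-y|\geq16\lambda|i-i'|$. Hence $|E|\geq12\lambda|i-i'|$, which again gives (\ref{sep}).

Given $\sigma$, choose $j$ and $\theta\in\Theta$ with $|\theta+c_j-\sigma|\leq v/2$. Let $\mathcal N(\sigma)$ consist of the images of the needles of slope $\theta$ in the $L$ copies with $i\equiv j\pmod J$. Then (1) holds. For (2),
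\[
\#\mathcal N(\sigma)\geq LN^{2-5/k}\geq(uv)^{-1}N^{-12/k}\geq(uv)^{\epsilon-1}.
\]
Finally, the first coordinate takes $L\,\#X$ values on $\mathcal N(\sigma)$. These are $u$-separated and occur equally often. So the proportion in (3) is at most $5/(L\,\#X)\leq uN^{12/k}\leq u^{1-\epsilon}$.
\end{proof}

Next we iterate, to obtain a planar set a large part of which is visible along any sufficiently regular family of curves.

\begin{prop}\label{planar}
Let $\Lambda\geq1$. There is a compact set $F\subset\R^2$, of arbitrarily small diameter, with the following property. Suppose that for each $p=(p_1,p_2)\in F$ we are given a $C^1$ function $\gamma_p:\R\to\R$ with $\gamma_p(p_1)=p_2$. Put $\sigma(p)=\gamma_p'(p_1)$, and suppose that
\[
|\gamma_p'|\leq\Lambda,\qquad|\gamma_p'(s)-\gamma_p'(s')|\leq\Lambda|s-s'|^\alpha,\qquad|\sigma(p)-\sigma(p')|\leq\Lambda|p-p'|^\alpha .
\]
Then the set of $p\in F$ for which the graph of $\gamma_p$ meets $F$ only at $p$ has Hausdorff dimension at least $2-1/(1+\alpha)$.
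\end{prop}

\begin{proof}
We choose $(u_n,v_n)$-configurations $\mathcal N_n$, $n\geq1$, from Lemma \ref{config} with parameters $\epsilon_n\to0$, and a small number $U_0$. Put $U_n=U_0u_1\cdots u_n$ and $V_n=\Lambda v_1\cdots v_n$. We can arrange that
\begin{equation}\label{scales}
20\Lambda^2U_n^\alpha\leq V_{n+1}\ \text{ for all }n\geq0,\qquad\frac{\log U_{n+1}}{\log U_n}\to1,\qquad\frac{\log V_n}{\log U_n}\to\alpha .
\end{equation}
Indeed, fix one configuration for each of $\epsilon=1,\frac12,\frac13,\dots$, and use these in turn, repeating each many times. The ratio $U_n^\alpha/V_n$ is at least halved at every step. So the first two conditions hold if $U_0$ is small and the repetitions are long enough. The third follows from $v_n^{1+\epsilon_n}\leq u_n^\alpha\leq v_n$.

\emph{The set $F$.} To a needle $(x,y,\theta)\in\mathcal N_n$ associate the affine map
\[
(s,h)\mapsto(x+u_ns,\ y+\theta u_ns+u_nv_nh),
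\]
which takes $[-1,1]^2$ into itself. An \emph{address} is a sequence of needles, one from each $\mathcal N_n$. Let $T_1,T_2,\dots$ be its associated maps, and let $T_0(s,h)=(U_0s,U_0V_0h)$. Then $T_0\circ\cdots\circ T_n$ has the form
\begin{equation}\label{box}
(s,h)\mapsto(x_B+U_ns,\ y_B+\theta_BU_ns+U_nV_nh),\qquad|\theta_B|\leq3\Lambda .
\end{equation}
We call its image $B$ of $[-1,1]^2$ a \emph{box of level $n$}. It has diameter at most $10\Lambda U_n$. The child of $B$ given by a needle of slope $\theta$ has slope $\theta_B+V_n\theta$. Each address determines a point, and these points form the compact set $F$.

\emph{Selecting addresses.} By (\ref{scales}), on a box $B$ of level $n$ the function $\sigma$ varies by at most $V_{n+1}/2$. So does each $\gamma'_p$ over the horizontal extent of $B$. Call $B$ \emph{adapted} if $|\sigma-\theta_B|\leq V_n$ on $F\cap B$. The box of level $0$ is adapted. Given an adapted box $B$, pick $p_B\in F\cap B$ and select the children given by
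\[
\mathcal N_{n+1}\big((\sigma(p_B)-\theta_B)/V_n\big).
\]
By Lemma \ref{config}(1) they are adapted, and we continue inductively. Let $F_\sigma$ be the set of points with selected addresses. Let $\mu$ be the probability measure on $F_\sigma$ obtained by dividing mass equally among the selected children at each stage.

\emph{Points of $F_\sigma$ are unobstructed.} Let $p$ have a selected address. Let $p'\in F$ have a different address, first differing at level $n+1$, where the two needles are $\nu$ and $\nu'$. Write $u=u_{n+1}$ and $v=v_{n+1}$, and use the coordinates (\ref{box}) of the common box of level $n$. In these coordinates
\[
p=(x+us,\ y+\theta us+uvh),\qquad p'=(x'+us',\ y'+\theta'us'+uvh')
\]
with $s,s',h,h'\in[-1,1]$. As the child containing $p$ is adapted, the graph of $\gamma_p$ has slope within $2v$ of $\theta$ throughout $[-1,1]$. The height of $p'$ above the line of slope $\theta$ through $p$ is
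\[
E(\nu,\nu')+(\theta'-\theta)us'+uv(h'-h).
\]
So, by (\ref{sep}), the vertical distance from $p'$ to the graph is at least
\[
|E(\nu,\nu')|-u|\theta'-\theta|-2uv-2v(|x'-x|+2u)\geq4uv .
\]
In the original coordinates this distance is at least $4U_{n+1}V_{n+1}$. Hence the graph of $\gamma_p$ meets $F$ only at $p$. Since $|\gamma'_p|\leq\Lambda$, we also get
\begin{equation}\label{apart}
|p-p'|\geq U_{n+1}V_{n+1}/\Lambda .
\end{equation}

\emph{The dimension of $F_\sigma$.} Let $p\in F_\sigma$ and let $\rho>0$ be small. Let $n$ be largest with $\rho<U_nV_n/\Lambda$, and let $n'\geq n$ be largest with $\rho\leq U_{n'}$. By (\ref{apart}), the address of any point of $F\cap B(p,\rho)$ agrees with that of $p$ up to level $n$. Moreover $B(p,\rho)$ lies in a vertical strip of width $2\rho$. For $n<l\leq n'$, the children of a box of level $l-1$ which meet this strip come from needles with first coordinate in an interval of length $4u_l$. By Lemma \ref{config}(2) and (3),
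\[
\mu(B(p,\rho))\leq\prod_{l\leq n}(u_lv_l)^{1-\epsilon_l}\prod_{n<l\leq n'}u_l^{1-\epsilon_l}=(V_nU_{n'})^{1-o(1)}.
\]
By (\ref{scales}), $U_{n'}=\rho^{1+o(1)}$ and $V_n=\rho^{\alpha/(1+\alpha)+o(1)}$. The mass distribution principle gives
\[
\hd F_\sigma\geq1+\frac{\alpha}{1+\alpha}=2-\frac1{1+\alpha}.\qedhere
\]
\end{proof}

We can now assemble the set $K$.

\begin{proof}[Proof of Theorem \ref{tight}]
Choose $3d$ points $c_i\in\R^d$ such that the lines joining different pairs of them are never parallel. Choose $0<\kappa<1/(2\sqrt d)$ so that any two of these lines make an angle greater than $4\kappa$. After a dilation, the points lie in $B(0,\kappa/100)$. Assign each coordinate axis to three of the points.

Let $F$ be given by Proposition \ref{planar}, with a large $\Lambda$ depending only on $d$. Let $K_i$ be a copy of $F\times[0,\eta]^{d-2}$, with the coordinates permuted so that the first axis becomes the one assigned to $c_i$, and translated to contain $c_i$. Put $K=\bigcup_iK_i$. We take $F$ and $\eta$ so small that $K\subset B(0,\kappa/50)$, and that for $i\neq j$ every segment from $K_i$ to $K_j$ makes an angle less than $\kappa$ with the line $c_ic_j$.

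Let $\varphi$ have small norm in $C^{1+\alpha}$; this defines a neighbourhood of $0$ in $C^r$. Let $\omega$ be a direction $e$, or a viewpoint $z$ with $|z|\geq1$, in which case put $e=z/|z|$. For $x\in K$ let $e(x)$ be the unit vector pointing from $f(x)$ towards the observer. It is within $\kappa/10$ of $e$, and is Lipschitz in $x$ with an absolute constant. The preimage of the line of sight through $f(x)$ is the curve
\[
\Gamma_x(s)=f^{-1}\big(f(x)+s\,e(x)\big),\qquad s\in\R .
\]
If $\varphi$ is small enough, independently of $\omega$, then $|\Gamma_x'-e|\leq\kappa/2$ everywhere. So every chord of $\Gamma_x$ makes an angle less than $\kappa$ with the line $\R e$.

At most one of the lines $c_ic_j$ makes an angle less than $2\kappa$ with $\R e$. Choose an axis along which $e$ has a component of modulus at least $1/\sqrt d$. Of the three points assigned to that axis, choose one, $c_i$, which is not one of the two defining that line. Then, for $x\in K_i$, the curve $\Gamma_x$ misses every $K_j$ with $j\neq i$.

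Identify $K_i$ with $F\times[0,\eta]^{d-2}$ and fix $w\in[0,\eta]^{d-2}$. For $x=(p,w)$, the first component of $\Gamma_x'$ has modulus at least $1/(2\sqrt d)$. So $\Gamma_x$ projects injectively onto the graph of a function $\gamma_p$ in the plane of the first two coordinates. The derivative of $f^{-1}$ is bounded and $\alpha$-H\"older, with constants depending only on $d$, and $e(x)$ is Lipschitz. Hence the functions $\gamma_p$ satisfy the hypotheses of Proposition \ref{planar}, provided $\Lambda$ was chosen large enough.

If the graph of $\gamma_p$ meets $F$ only at $p$, then $\Gamma_x$ meets $K$ only at $x$, and so $f(x)$ is visible. Thus, for every $w$, the set $f^{-1}(\Vis_\omega f(K))$ meets $F\times\{w\}$ in a set of dimension at least $2-1/(1+\alpha)$. This completes the proof when $d=2$. For $d\geq3$, recall that a set of zero $\mathcal H^{s+d-2}$ measure meets almost every plane $\R^2\times\{w\}$ in a set of zero $\mathcal H^s$ measure, see \cite[Theorem 7.7]{mattila}. Therefore
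\[
\hd\Vis_\omega f(K)\geq d-\frac1{1+\alpha}=d-\frac1{\min\{r,2\}}.\qedhere
\]
\end{proof}

\end{document}
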